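# Essential skew-adjointness of rough vector fields: a curve criterion and a zero–infinity law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev, Korobkov, Panov and Zamana proved that, for a compactly supported divergence-free $v\in L^2(\mathbb R^d)$, essential skew-adjointness of $v\cdot\nabla$ is equivalent to renormalization and to two-sided uniqueness for the continuity equation. We extend this theorem to $L^q_{\rm loc}$ fields on arbitrary open sets, for every $1\le q<\infty$, and to each direction of time separately. We add a necessary and sufficient condition in terms of curves, and we prove that each deficiency index is either $0$ or $\infty$. For bounded compactly supported fields in dimension $d\ge3$, we determine all the ways in which uniqueness can depend on the exponent.

## 1. Introduction

### Previous results

We study the continuity equation
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \operatorname{div}v=0. \tag{1}$$
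For compactly supported $v\in L^2(\mathbb R^d)$, Theorem 1.2 of [GKPZ] states that three properties are equivalent:

- $v\cdot\nabla$ is essentially skew-adjoint on $C_c^\infty$;
- solutions in $L^\infty_tL^2_x$ are renormalized;
- these solutions are unique forward and backward in time.

Bounded fields were treated earlier by Bouchut and Crippa [BC] and by Panov [P1]. Panov [P2] related uniqueness to skew-adjointness for abstract skew-symmetric operators. The paper [GKPZ] also shows that forward uniqueness does not imply backward uniqueness. For smooth fields, the Povzner–Nelson theorem relates essential skew-adjointness to almost everywhere completeness of the flow [AM, §2.6].

Ambrosio and Bernard [AB] represented signed solutions by curves that run both forward and backward in time. Caravenna and Crippa [CC] showed that triviality of such curves is *sufficient* for uniqueness. For bounded nonnegative solutions, Ambrosio, Bianchini, Renzi and Vitillaro [ABRV] showed that a non-branching property of the flow is necessary as well as sufficient.

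Uniqueness is known to depend on the integrability of $\rho$ [MS, BCK]. The sharp range for Sobolev classes of fields was recently found by Colombo and Sorella [CS] and by Huysmans [H].

### Definitions

Throughout, $\Omega\subset\mathbb R^d$ is open, $d\ge2$, $1\le q<\infty$ and $p=q/(q-1)\in(1,\infty]$. The field $v\in L^q_{\rm loc}(\Omega;\mathbb R^d)$ is Borel and divergence-free. Nothing is assumed near $\partial\Omega$ or infinity. Functions are real-valued, and $\mathcal L=\partial_t+v\cdot\nabla$.

Let $A$ be the closure in $L^q(\Omega)$ of $v\cdot\nabla$ on $C_c^\infty(\Omega)$. The *deficiency indices* are
$$n_\pm=\dim N_\pm,\qquad N_\pm=\{u\in L^p(\Omega):u\pm\operatorname{div}(uv)=0\}.$$

A *solution* is a distributional solution of (1) in $L^\infty(I;L^p(\Omega))$, where $I$ is any bounded open interval. We use its weak* continuous representative $\rho_t$, $t\in\bar I$. A *local solution* is a distributional solution in $L^p_{\rm loc}(O)$, where $O\subset\mathbb R\times\Omega$ is any open set.

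*Forward uniqueness* means that a solution vanishing at some time vanishes at all later times. *Backward uniqueness* is forward uniqueness for $-v$.

A local solution is *dissipative* if
$$\partial_t\beta(\rho)+\operatorname{div}(\beta(\rho)v)\le0$$
for all convex Lipschitz $\beta$. It is *renormalized* if equality holds for all Lipschitz $\beta$. By approximation, this agrees with the definition in [GKPZ].

A *zigzag* is a locally absolutely continuous curve $\gamma=(\tau,\xi)$ in $\mathbb R\times\Omega$ such that
$$\xi'=\tau'\,v(\xi)\quad\text{a.e.}$$
These are the forward–backward curves of [AB, CC]. For smooth $\Phi$ we have $(\Phi\circ\gamma)'=\mathcal L\Phi(\gamma)\,\tau'$. The *cost* of $\gamma$ for a Borel function $g\ge0$ is
$$c_g(\gamma)=\int g(\gamma)\,|\tau'|\,ds .$$
Following Fuglede [F], we call a family of zigzags *negligible* if some Borel $g\ge0$ in $L^q(\mathbb R\times\Omega)$ gives infinite cost to all its members. Countable unions of negligible families are negligible.

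- A *U-turn* is a zigzag on $[0,1]$ with $\tau(0)=\tau(1)=0$ and $\xi(0)\ne\xi(1)$.
- An *escape* is a zigzag on $[0,1)$ with $\tau(0)=0$ and $\tau$ bounded, such that $\xi(s)$ eventually leaves every compact subset of $\Omega$.
- A U-turn or escape is *past* if $\tau\le0$.

Escapes with monotone $\tau$ are ordinary trajectories that reach $\partial\Omega$ or infinity in finite time. We call $v$ *complete* if they form a negligible family, and *backward complete* if the past ones do.

### Results

**Theorem A.** *The following are equivalent.*

1. *$A$ generates a $C_0$-group on $L^q(\Omega)$. For $q=2$ this says that $v\cdot\nabla$ is essentially skew-adjoint.*
2. *$n_+$ and $n_-$ are finite.*
3. *Forward and backward uniqueness hold.*
4. *Forward uniqueness holds, and backward uniqueness holds in the smaller class $L^\infty_t(L^1\cap L^\infty)$.*
5. *Every solution is renormalized, and $v$ is complete.*
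6. *Every local solution is renormalized, and $v$ is complete.*
7. *The U-turns and escapes form a negligible family.*

*If $\Omega=\mathbb R^d$ and $|v|/(1+|x|)\in L^1+L^\infty$, completeness can be omitted from 5 and 6.*

The growth condition is that of DiPerna and Lions [DL]. It holds for every $v\in L^q(\mathbb R^d)$. Thus the main theorem of [GKPZ] is the equivalence of 1, 3 and 5 for $q=2$ and compactly supported $v$.

Theorem A rests on two one-sided results, one local and one global.

**Theorem B.** *The following are equivalent.*

- (a) *Every solution is dissipative.*
- (b) *Every local solution is dissipative.*
- (c) *Forward uniqueness holds for solutions that vanish outside a compact subset of $\Omega$.*
- (d) *The past U-turns form a negligible family.*

**Theorem C.** *The following are equivalent.*

- (a) *$A$ generates a $C_0$-semigroup on $L^q(\Omega)$.*
- (b) *$n_+=0$.*
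- (c) *$n_+<\infty$.*
- (d) *Forward uniqueness holds.*
- (e) *The past U-turns and past escapes form a negligible family.*
- (f) *Every solution is dissipative, and $v$ is backward complete.*

*In particular, $n_+,n_-\in\{0,\infty\}$.*

The hypothesis $d\ge2$ is needed, since $v=1$ on $(0,1)$ has $n_\pm=1$. Completeness cannot be omitted in general, as a nonzero constant field on a cube shows.

For bounded $v$, let $P_+(v)$ and $P_-(v)$ be the sets of $p\in(1,\infty]$ for which forward and backward uniqueness hold, respectively. An *upper interval* is a possibly empty subset of $(1,\infty]$ that contains, with each element, all larger ones.

**Theorem D.** *Let $d\ge3$. The pairs $(P_+(v),P_-(v))$ of bounded, compactly supported, divergence-free fields on $\mathbb R^d$ are exactly*
$$(P,P),\qquad(P,\emptyset),\qquad(\emptyset,P),$$
*where $P$ is an arbitrary upper interval.*

For example, take $P_+=P_-=(2,\infty]$. Bounded solutions are then unique, so by [A] the field has a unique measure-preserving flow. Yet $v\cdot\nabla$ is not essentially skew-adjoint. Hence the converse of Nelson's observation that essential skew-adjointness implies uniqueness of the flow [GKPZ, Appendix A] fails even for bounded fields. In the plane, by contrast, $P_+=P_-$ is either empty or $(1,\infty]$; see [GKPZ, §5].

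The equivalence of (a), (b) and (d) in Theorem C is standard semigroup theory. To my knowledge, the following are new:

- the equivalence with renormalization in this generality, and condition 4;
- the curve criterion as a necessary and sufficient condition;
- the characterization of forward uniqueness by dissipativity;
- the zero–infinity law;
- Theorem D.

Time-dependent fields and the case $p=1$ are not treated.

## 2. Preliminaries

For $\phi\in C_c^\infty(\Omega)$ we have $\int v\cdot\nabla|\phi|^q=0$. Hölder's inequality then gives
$$\|\lambda\phi-v\cdot\nabla\phi\|_q\ge\lambda\|\phi\|_q\qquad(\lambda>0).$$
So the operator is closable, and $\lambda-A$ is injective with closed range [EN, II.3.14]. By stability of the semi-Fredholm index [K, §IV.5], the codimension of this range is independent of $\lambda>0$. The annihilator of $\operatorname{Ran}(1-A)$ is $N_+$. Therefore
$$\operatorname{codim}\operatorname{Ran}(\lambda-A)=n_+\qquad(\lambda>0). \tag{2}$$
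By density of $C_c^\infty(\Omega)$ in $D(A)$, every solution satisfies
$$\langle\rho_t,f\rangle-\langle\rho_s,f\rangle=\int_s^t\langle\rho_r,Af\rangle\,dr\qquad(f\in D(A)). \tag{3}$$

**Lemma 1.** *There are positive operators $W_t$, $t\in\mathbb R$, acting as contractions on every $L^r(\Omega)$, $1\le r\le\infty$, such that $W_0=I$ and*
$$\langle W_tf,h\rangle=\langle f,W_{-t}h\rangle\qquad(f\in L^r,\ h\in L^{r'}).$$
*For each $f\in L^p$, the map $t\mapsto W_tf$ is a solution.*

*Proof.* Exhaust $\Omega$ by open sets $\Omega_n\Subset\Omega$. Mollify $v$ to obtain smooth divergence-free fields $v_n$ on $\Omega_n$ with $\|v_n-v\|_{L^q(\Omega_n)}\to0$. Let $X^n$ be the maximal local flow of $v_n$ in $\Omega_n$. Put $W^n_tf=f\circ X^n_{-t}$ where this is defined, and $0$ elsewhere. Since $X^n$ preserves measure, these are positive contractions satisfying the duality relation.

A trajectory leaves every compact subset of $\Omega_n$ before it ceases to exist. Hence, for $f\in L^1\cap L^\infty$ and $\phi\in C_c^\infty(\Omega_n)$,
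$$\langle W^n_tf,\phi\rangle=\langle f,\phi\rangle+\int_0^t\langle W^n_sf,v_n\cdot\nabla\phi\rangle\,ds .$$
These functions of $t$ are Lipschitz uniformly in $n$. Along a subsequence, $W^n_t$ therefore converges for every $t$ in the weak operator topology of $L^2$. The bounds, the duality relation and the integral identity pass to the limit $W_t$.

Extend $W_t$ to $L^r$, $r<\infty$, by density, and to $L^\infty$ by duality. The integral identity extends to $f\in L^p$ by truncating $f$ and using the duality relation. ∎

In particular, every solution extends to all times. By time translation, it makes no difference whether uniqueness and renormalization are required on all intervals or, as in [GKPZ], on one fixed interval.

We use Smirnov's decomposition theorem [S], in the version for locally finite mass proved in [ARV, Theorem 1.4].

> Let $J$ be an $\mathbb R^n$-valued Radon measure on $\mathbb R^n$ whose divergence is a Radon measure. Then $J=J_c+J_a$, where $\operatorname{div}J_c=0$ and $|J|=|J_c|+|J_a|$. Moreover, there is a positive measure $\eta$ on injective locally Lipschitz curves $\gamma:(0,1)\to\mathbb R^n$, of finite length in each bounded set, such that
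> $$J_a=\int[\gamma]\,d\eta,\qquad |J_a|=\int|[\gamma]|\,d\eta,\qquad|\operatorname{div}J|=\int|\operatorname{div}[\gamma]|\,d\eta .$$
> Here $[\gamma]=\gamma_\#(\gamma'\,ds)$.

**Lemma 2.** *Let $\sigma\in L^p_{\rm loc}(\mathbb R\times\Omega)$ be Borel, and suppose that $\mu=\partial_t\sigma+\operatorname{div}(\sigma v)$ is a Radon measure. There are a Borel function $0\le\theta\le1$ and a positive measure $\eta$ on injective zigzags $\gamma:(0,1)\to\operatorname{supp}\sigma$ with the following properties.*

- (i) *At each end, $\gamma$ either leaves every compact subset of $\mathbb R\times\Omega$ or extends absolutely continuously to an endpoint. If it has two endpoints, they are distinct. Also $\tau'=|\tau'|\operatorname{sgn}\sigma(\gamma)$ a.e.*
- (ii) *$(1-\theta)\sigma$ is a local solution on $\mathbb R\times\Omega$.*
- (iii) *$\int c_g(\gamma)\,d\eta=\int g\,\theta|\sigma|\,dt\,dx$ for all Borel $g\ge0$.*
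- (iv) *$|\mu|(E)=\int\#\{\text{endpoints of }\gamma\text{ in }E\}\,d\eta$ for all Borel $E$.*

*Proof.* Embed $\mathbb R\times\Omega$ as a closed submanifold of $\mathbb R^{d+2}$, namely the graph of a smooth proper function. Apply the theorem to the image of $J=\sigma(1,v)$ and pull back. Absorb any closed curves into $J_c$.

The identity $|J|=|J_c|+|J_a|$ forces $J_a=\theta J$ with $0\le\theta\le1$, which gives (ii). The formulas for $J_a$ and $|J_a|$ show that there is no cancellation. So, for almost every curve, $\gamma'$ is a nonnegative multiple of $J(\gamma)$ a.e. This gives the zigzag equation, the sign of $\tau'$, and (iii).

The alternative at the ends follows from local finiteness of length. Finally, (iv) is the formula for $|\operatorname{div}J|$. ∎

## 3. Uniqueness and curves

Let $F\subset\Omega$ be relatively closed. *Uniqueness in $F$* means uniqueness for solutions that vanish for $x\notin F$. A zigzag is *in $F$* if $\xi$ takes values in $F$.

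We will use the following observation.

$(*)$ *Assume forward uniqueness in $F$. If a local solution $\rho\in L^p((-\infty,T)\times\Omega)$ vanishes for $x\notin F$ and for all sufficiently negative $t$, then $\rho=0$.*

Indeed, convolving $\rho$ in time with a mollifier supported in $(0,\varepsilon)$ gives a solution in $L^\infty_tL^p_x$ with the same vanishing properties.

**Lemma 3.** *If forward uniqueness holds in $F$, the past U-turns and past escapes in $F$ form a negligible family. If backward uniqueness also holds in $F$, the same is true of all U-turns and escapes in $F$.*

*Proof.* Fix $k\in\mathbb N$ and put $S=[-k,0]\times F$. The functions
$$\mathcal L\Psi|_S,\qquad\Psi\in C_c^\infty((-\infty,0)\times\Omega),$$
are dense in $L^q(S)$. Indeed, if $\rho\in L^p(S)$ annihilates them, its extension by zero satisfies the hypotheses of $(*)$.

Given $\phi\in C_c^\infty(\Omega)$, we can therefore choose $\Psi_n$ so that $\Phi_n=\phi-\Psi_n$ satisfies $\|\mathcal L\Phi_n\|_{L^q(S)}\le2^{-n}$. Note that $\Phi_n(0,\cdot)=\phi$. Put
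$$g=\mathbf 1_S\sum_n|\mathcal L\Phi_n|\in L^q .$$
If a zigzag contained in $S$ has $c_g(\gamma)<\infty$, then
$$\int|(\Phi_n\circ\gamma)'|\,ds=\int|\mathcal L\Phi_n(\gamma)|\,|\tau'|\,ds\longrightarrow0 .$$
For a U-turn this gives $\phi(\xi(0))=\phi(\xi(1))$. For an escape, each $\Phi_n\circ\gamma$ eventually vanishes, so $\phi(\xi(0))=0$.

Now let $k$ range over $\mathbb N$, and let $\phi$ range over a countable family that separates points and has no common zero. This exhibits the past U-turns and past escapes in $F$ as a countable union of negligible families.

For the second assertion, take $S=[-k,k]\times F$ and $\Psi\in C_c^\infty((\mathbb R\setminus\{0\})\times\Omega)$. Apply $(*)$ on $t<0$ and its time reversal on $t>0$. ∎

**Lemma 4.** *Suppose that forward uniqueness fails in $F$. Let $g\ge0$ be Borel and in $L^q(\mathbb R\times\Omega)$, and let $Z\subset\Omega$ be a null set. Then there is a past U-turn or past escape in $F$ that is injective on $(0,1)$, has finite cost $c_g$, and has no endpoint in $\{0\}\times Z$.*

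*Proof.* There is a solution on some interval $(-T,0)$, vanishing outside $F$, with $\rho_{-T}=0\ne\rho_0$. Apply Lemma 2 to its extension by zero, for which $\mu=-\delta_0\otimes\rho_0$.

By (iii) and Hölder's inequality, almost every curve has finite cost. By (iv), almost every curve has all its endpoints in $\{0\}\times(\Omega\setminus Z)$, and the curves with at least one endpoint have positive measure. Take such a curve and reverse its parameter if necessary. ∎

**Lemma 5.** *Suppose that the past U-turns form a negligible family. Then there is a Borel $g\ge0$ in $L^q$ such that every injective zigzag on $(0,1)$ with finite cost $c_g$ is unimodal: for some $s_*\in[0,1]$, $\tau$ is nondecreasing on $(0,s_*)$ and nonincreasing on $(s_*,1)$.*

*Proof.* Choose $g$ that gives infinite cost to all rational time translates of past U-turns. Suppose that $s_1<s<s_2$ and
$$\tau(s)<a<\min(\tau(s_1),\tau(s_2))$$
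with $a$ rational. Restrict $\gamma$ to the closure of the component of $\{\tau<a\}$ containing $s$. By injectivity this restriction is a translated past U-turn. It has finite cost, which is impossible.

Thus $\tau(s)\ge\min(\tau(s_1),\tau(s_2))$ whenever $s_1<s<s_2$. A continuous function with this property is unimodal. ∎

### Proof of Theorem B

Lemmas 3 and 4, applied to a compact exhaustion of $\Omega$, give (c)$\Leftrightarrow$(d). The implication (b)$\Rightarrow$(a) is trivial.

**(a)$\Rightarrow$(c).** Take a solution that vanishes outside a compact set and at its initial time, and extend it by zero to earlier times. Dissipativity gives $\frac d{dt}\int|\rho|\,dx\le0$ in distributions. Hence $\rho=0$.

**(c) and (d)$\Rightarrow$(b).** Let $\rho$ be a local solution on $O$, let $k\in\mathbb R$, and let $0\le\Phi\in C_c^\infty(O)$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ near $\operatorname{supp}\Phi$. Apply Lemma 2 to
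$$\sigma=\chi(\rho-k),\qquad\mu=(\rho-k)\mathcal L\chi\in L^1 .$$
The local solution $(1-\theta)\sigma$ has compact support, so it vanishes by $(*)$. Thus $\theta\sigma=\sigma$.

By (i) and (iv), almost every curve has two endpoints, both outside $\operatorname{supp}\Phi$. By (iii) and Lemma 5, almost every curve is unimodal. For such a curve,
$$\int_0^1\mathcal L\Phi(\gamma)|\tau'|\,ds=\int_0^{s_*}(\Phi\circ\gamma)'\,ds-\int_{s_*}^1(\Phi\circ\gamma)'\,ds=2\Phi(\gamma(s_*))\ge0 .$$
Integrate in $\eta$, using (iii) for the positive and negative parts of $\mathcal L\Phi$. We obtain
$$\int|\rho-k|\,\mathcal L\Phi\,dt\,dx\ge0 .$$
This is dissipativity for $\beta=|\cdot-k|$. Every convex Lipschitz $\beta$ is a pointwise limit, with bounded Lipschitz constants, of affine functions plus positive combinations of these. Dominated convergence gives (b). ∎

## 4. The zero–infinity law

A *ray* from $x$ is a zigzag on $[0,1)$ that starts at $(0,x)$, satisfies $\tau\ge0$, and eventually leaves every compact subset of $\mathbb R\times\Omega$.

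**Lemma 6.** *Let $G\ge0$ be Borel and in $L^q(\Omega)$, and put $g(t,x)=e^{-|t|}G(x)$. From almost every $x\in\Omega$ there is a ray with finite cost $c_g$.*

*Proof.* Choose a strictly positive $f\in L^p$. Apply Lemma 2 to $\sigma=\mathbf 1_{t>0}W_tf\ge0$, for which $\mu=\delta_0\otimes f$ and $\int g\sigma<\infty$.

Almost every curve has finite cost, has nondecreasing $\tau\ge0$, and has endpoints only on $\{t=0\}$. A final endpoint would force $\tau\equiv0$, and the curve would be constant. So almost every curve with an endpoint is a ray. By (iv), the set of starting points of finite-cost rays meets every Borel set of positive measure.

Finite-cost rays form a Borel subset of the Polish space $W^{1,1}_{\rm loc}([0,1);\mathbb R^{1+d})$. Their starting points therefore form an analytic, hence Lebesgue measurable, set. It follows that this set has full measure. ∎

**Proposition 7.** *If $n_+<\infty$, then forward uniqueness holds.*

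The idea is that nonuniqueness produces a curve carrying a measure that solves the deficiency equation. Finite deficiency forces this measure to be absolutely continuous, and therefore zero.

*Proof.* **Step 1: choice of a weight.** For $\lambda=1,2,\dots$, let $M_\lambda\subset L^p$ be the annihilator of $\operatorname{Ran}(\lambda-A)$. It is finite-dimensional by (2). Put
$$Y_\lambda=\{h\in C_c(\Omega):\langle u,h\rangle=0\text{ for all }u\in M_\lambda\}.$$
Since the range is closed, $Y_\lambda\subset\operatorname{Ran}(\lambda-A)$. Choose a countable set $Y'_\lambda\subset Y_\lambda$ such that each element of $Y_\lambda$ is a uniform limit of elements of $Y'_\lambda$ supported in a common compact set.

For each $h\in Y'_\lambda$ choose $\phi_n\in C_c^\infty(\Omega)$ such that
$$G_{\lambda,h}=\sum_n|\lambda\phi_n-v\cdot\nabla\phi_n-h|\in L^q(\Omega).$$
Let $G_0\in L^q(\Omega)$ be continuous and strictly positive. Choose $\varepsilon_{\lambda,h}>0$ so small that
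$$G=G_0+\sum_{\lambda,h}\varepsilon_{\lambda,h}G_{\lambda,h}\in L^q(\Omega).$$
Put $g=e^{-|t|}G$, and let $Z$ be the exceptional null set in Lemma 6.

**Step 2: a curve without endpoints.** Suppose that forward uniqueness fails. Let $\gamma$ be the curve given by Lemma 4 with $F=\Omega$. Attach a finite-cost ray to each of its one or two endpoints, reversing the ray at the initial endpoint.

This gives a zigzag $\Gamma=(\tau,\xi)$ on an open interval, with $\tau\ge-T$ for some $T$. It leaves every compact subset of $\mathbb R\times\Omega$ at both ends, and
$$\int e^{-\lambda\tau}G(\xi)\,|\tau'|\,ds<\infty\qquad(\lambda\ge1). \tag{4}$$
Since $G\ge G_0$, the formula
$$\nu_\lambda(h)=\int e^{-\lambda\tau}h(\xi)\,\tau'\,ds\qquad(h\in C_c(\Omega))$$
defines a Radon measure on $\Omega$.

**Step 3: $\nu_\lambda=0$.** Fix $h\in Y'_\lambda$ and its sequence $\phi_n$. The function $e^{-\lambda\tau}\phi_n(\xi)$ tends to zero at both ends of $\Gamma$. Its derivative is
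$$-e^{-\lambda\tau}(\lambda\phi_n-v\cdot\nabla\phi_n)(\xi)\,\tau',$$
which is integrable by (4) and therefore has integral zero. Also by (4),
$$\sum_n\int e^{-\lambda\tau}\,|\lambda\phi_n-v\cdot\nabla\phi_n-h|(\xi)\,|\tau'|\,ds<\infty .$$
Letting $n\to\infty$ gives $\nu_\lambda(h)=0$. By approximation, $\nu_\lambda$ vanishes on $Y_\lambda$.

A linear functional that vanishes on the common kernel of finitely many linear functionals is a linear combination of them. Hence $\nu_\lambda=u\,dx$ for some $u\in M_\lambda$. But $\nu_\lambda$ is concentrated on the image of $\xi$, which is Lebesgue null because $d\ge2$. Thus $\nu_\lambda=0$.

**Step 4: contradiction.** Fix $h\in C_c(\Omega)$. By Step 3, the finite measure $\tau_\#(e^{-\tau}h(\xi)\tau'\,ds)$ on $[-T,\infty)$ annihilates $e^{-jt}$ for $j=0,1,\dots$. It vanishes by the Weierstrass theorem. Since $h$ is arbitrary, $\Gamma_\#(\tau'\,ds)=0$ on $\mathbb R\times\Omega$.

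The rays lie in $\{t\ge0\}$, so $\Gamma$ is injective on $\{\tau<0\}$. Hence $\tau'=0$ a.e. on this set. It follows that $\tau\equiv0$ along $\gamma$, so $\gamma$ is constant. This contradicts its injectivity. ∎

## 5. Proofs of Theorems C and A

### Proof of Theorem C

**(b)$\Rightarrow$(a).** This follows from (2) and the Lumer–Phillips theorem [EN, II.3.15].

**(a)$\Rightarrow$(d).** Let $U_t$ be the semigroup, let $\rho$ be a solution on $(0,T)$, and let $f\in D(A)$. By (3) and weak* continuity, $t\mapsto\langle\rho_t,U_{T-t}f\rangle$ has derivative zero. So $\rho_0=0$ implies $\rho_T=0$.

**(d)$\Rightarrow$(b).** If $u\in N_+$, then $e^tu$ is a solution. It equals $W_tu$ for $t\ge0$. Since $W_t$ is a contraction, $u=0$.

The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(d) is Proposition 7. Lemmas 3 and 4 give (d)$\Leftrightarrow$(e). Theorem B gives (e)$\Rightarrow$(f).

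**(f)$\Rightarrow$(d).** By Theorem B, Lemma 5 applies. Add to its weight a weight that gives infinite cost to all monotone past escapes. If (d) fails, Lemma 4 gives a unimodal past U-turn or past escape of finite cost. Since $\tau\le0=\tau(0)$, unimodality makes $\tau$ nonincreasing. A U-turn cannot have monotone $\tau$, and a monotone past escape has infinite cost. This is a contradiction. ∎

### Proof of Theorem A

Apply Theorems B and C to both $v$ and $-v$. The two dissipation inequalities have opposite signs. Together they give equality for convex Lipschitz $\beta$, and hence for all Lipschitz $\beta$ by linearity and approximation. This proves that 1, 2, 3, 5 and 6 are equivalent. For $q=2$, the condition $n_\pm=0$ is von Neumann's criterion for essential skew-adjointness.

Lemma 3 gives $3\Rightarrow7$, and Theorem C gives $7\Rightarrow3$. Clearly $3\Rightarrow4$.

**$4\Rightarrow2$.** Theorem C gives $n_+=0$. Let $f\in L^1\cap L^\infty$. The solutions $W_tf$ and $W_{t-1}W_1f$ belong to $L^\infty_t(L^1\cap L^\infty)$ and agree at $t=1$. Hence $f=W_{-1}W_1f$.

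If $u\in N_-$, then $e^{-t}u$ is a solution, so forward uniqueness gives $W_1u=e^{-1}u$. Therefore
$$|\langle u,f\rangle|=|\langle W_1u,W_1f\rangle|\le e^{-1}\|u\|_p\|f\|_q .$$
Since $f$ is arbitrary, $u=0$. Thus $n_-=0$.

**The growth condition.** Let $\Omega=\mathbb R^d$ and $|v|\le(1+|x|)(a(x)+M)$, where $0\le a\in L^1$ is Borel and $M$ is constant. Assume that every solution is renormalized. By Theorem B, every local solution is renormalized, and in particular so is every bounded distributional solution.

Along an escape with monotone $\tau$ we have $\int|\tau'|\,ds<\infty$. The variation of $\log(1+|\xi|)$ is infinite and is at most $\int(a(\xi)+M)|\tau'|\,ds$. So the weight $e^{-|t|}a(x)$ shows that $v$ is complete for the exponent $q=1$. Theorem C with $q=1$ gives forward and backward uniqueness of bounded solutions.

Now take an $L^p$ solution that vanishes at its initial time, and extend it by zero to earlier times. Then $\arctan\rho$ is a bounded solution that vanishes at those times, so $\rho=0$. The backward direction is the same. Thus 3 holds. ∎

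## 6. Proof of Theorem D

### Necessity

Elements of $N_\pm$ vanish outside the compact set $\operatorname{supp}v$. So these spaces decrease as $p$ increases, and $P_\pm$ are upper intervals by Theorem C. If both are nonempty, both contain $\infty$. The implication $4\Rightarrow3$, applied to $v$ and $-v$, then gives $P_+=P_-$.

### Reduction to two examples

Replacing $v$ by $-v$ exchanges $P_+$ and $P_-$. For a sum of two fields with disjoint compact supports, the spaces $N_\pm$ are direct sums, so the sets $P_\pm$ are intersections.

A field $v$ on $\mathbb R^3$ gives the field $(v(y),0)\mathbf 1_{[0,1]^{d-3}}(y')$ on $\mathbb R^d$. It has the same sets $P_\pm$. To see this, integrate elements of $N_\pm$ against test functions of $y'$, or conversely multiply them by $\mathbf 1_{[0,1]^{d-3}}(y')$.

It therefore suffices to construct, in $\mathbb R^3$,

- **Example I**, with $P_+=(1,\infty]$ and $P_-=\emptyset$;
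- **Example II**, with $P_+=P_-=P$ for a given nonempty upper interval $P$.

### A common framework

We use Depauw's square rotations [D]. As in [GKPZ, §5], we turn time into a third coordinate $z$ and close it into a loop.

**Stages.** The planar field $\nabla^\perp\min(1,\max(x_1^2,x_2^2))$ is bounded and divergence-free. On $(-1,1)^2$ it has a measure-preserving flow along concentric squares, Lipschitz in time and space. Its time-2 map is $x\mapsto-x$.

After an affine change of variables, we obtain a *half-turn* of any rectangle during any interval $I$. Its speed is at most twice the longer side divided by $|I|$.

Let $Q=[0,1]^2$. A *stage* is an interval $I=(I^-,I^+)$ during which finitely many nonoverlapping rectangles in $Q$ make half-turns. Let $E_I$ be their union. Consider a bounded field $b(z,x)$ that consists of disjoint stages in $(0,\ell)$, where $\ell\le1$, and vanishes for other $z$. The planar continuity equation is
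$$\partial_zw+\operatorname{div}_x(wb)=0. \tag{5}$$
We consider locally integrable solutions that vanish for $x\notin Q$, and use the representative $w_z$ that is continuous with values in distributions.

During a stage, $w$ is transported by the flow $X_z$. This follows by testing (5) with the Lipschitz functions $\psi(z)\phi(X_z^{-1}x)$, where $\phi$ is supported inside one rectangle or outside all of them. Consequently $\|w_z\|_1$ is finite and constant on $\bar I$. The difference $D_I=w_{I^+}-w_{I^-}$ vanishes outside $E_I$, and
$$\|D_I\|_1\le\frac2{|I|}\int_{I\times E_I}|w|. \tag{6}$$

**The field in $\mathbb R^3$.** Regard $z$ as an element of $\mathbb R/2\pi\mathbb Z$. Let $v$ be the image of the field $\mathbf 1_Q(x)(b(z,x),1)$ under the volume-preserving embedding
$$(x,z)\mapsto\big(\sqrt{2+2x_1}\cos z,\ \sqrt{2+2x_1}\sin z,\ x_2\big),\qquad x_1>-1 .$$
Then $v$ is bounded, compactly supported and divergence-free. We work in the coordinates $(x,z)$ and use two facts.

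First, if $u\in N_\pm$, then $w=e^{\pm z}u$ solves (5) with $b$ extended periodically, and $w\in L^p_{\rm loc}$. Since $b=0$ on $(\ell,2\pi)$,
$$w_\ell=w_{2\pi}=e^{\pm2\pi}w_0\in L^p(Q). \tag{7}$$

Second, suppose that $\bar w\in L^p((-1,2)\times Q)$ solves (5), and let $0\ne\zeta\in C_c^\infty((-1,0))$. Then
$$\rho(t,x,z)=\zeta(z-t)\,\bar w(z,x),\qquad0\le t\le2, \tag{8}$$
is a solution of (1).

### Example I

This is a version of the examples in [D, GKPZ]. Take $\ell=1$ and, for $n\ge1$,
$$I_n=(1-2^{1-n},1-2^{-n}),\qquad r_n=\mathbf 1_Q\operatorname{sgn}\sin(2^n\pi x_1).$$
Cut the vertical strip over the middle half of each period of $r_n$ into squares of side $2^{-n}$. Turn these squares during $I_n$. The speed is at most $2$, and $r_n$ is carried to $r_{n+1}$.

Since $r_n\rightharpoonup0$, we obtain a bounded solution $\bar w$ of (5) that equals $r_1$ for $z\le0$ and vanishes for $z\ge1$. In (8) we have $\rho_2=0\ne\rho_0$. Hence $P_-=\emptyset$.

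Now let $u\in N_+$, for any $p>1$, and put $w=e^zu$. Then $\|w_z\|_1=\|w_0\|_1$ for $0\le z<1$. Lower semicontinuity gives $\|w_1\|_1\le\|w_0\|_1$. By (7), $w_0=0$, and so $u=0$. Hence $P_+=(1,\infty]$.

### Example II

We use a recursion over a Cantor set of times, in the spirit of [BCK], together with concentration in time as in [CL].

**Parameters.** Choose finite numbers $p_n\ge1+1/n$ such that, for each fixed $p$ and all large $n$,
$$p_n\le p-1/n\ \text{ if }p\in P,\qquad p_n\ge p+1/n\ \text{ if }p\notin P .$$
For $P=(p_0,\infty]$ take $p_n=p_0+1/n$. For $P=[p_0,\infty]$ with $p_0<\infty$ take $p_n=\max(p_0-1/n,1+1/n)$. For $P=\{\infty\}$ take $p_n=n+1$. Define
$$h_1=2,\qquad m_n=h_n^{n^2},\qquad h_{n+1}=m_nh_n,\qquad\delta_n=m_n^{1-p_n}.$$
Then $h_n\ge2^n$ and $\delta_n\le2^{-n^2}$.

Put $\ell_n=\sum_{k\ge n}2^{k-n}\delta_k$ and $\ell=\ell_1<1$. We have $\ell_n=2\ell_{n+1}+\delta_n$ and $2^n\ell_n\to0$.

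The interval $[0,\ell]$ has level $1$. Each interval of level $n$ splits into a left child, an open *gap* of length $\delta_n$, and a right child. The children have level $n+1$. There are $2^{n-1}$ gaps of level $n$, and the gaps cover $[0,\ell]$ up to a null set. They will be the stages.

**Tasks.** A *compression* consists of a mass $\alpha>0$ and two rectangles $R=J\times K$ and $R'=J'\times K$, where $J'$ is one of $M$ equal subintervals of $J$. The two coordinates may be interchanged. Its initial density is $\alpha\mathbf 1_R/|R|$ and its final density is $\alpha\mathbf 1_{R'}/|R'|$. An *expansion* is the reverse. We call both *tasks*, of *size* $|J|$ and *height* $\alpha/|R'|$.

We assign to each interval of level $n$ a finite family of tasks with the following properties:

- the rectangles $R\subset Q$ do not overlap, and the total mass is $1$;
- all heights equal $h_n$;
- for $n\ge2$, all sizes are at most $\delta_n$.

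To $[0,\ell]$ we assign the compression of mass $1$ from $Q$ to $Q'=[0,\frac12]\times[0,1]$.

Consider a compression at level $n$. Let $J_1,\dots,J_M$ be the equal parts of $J$. Divide $K$ into $N$ equal intervals $K_i$ of length at most $\min(\delta_n,\delta_{n+1})$. Let $K_i'$ be the first of $m_n$ equal parts of $K_i$, and divide $K_i'$ into $M$ equal intervals $K_{ij}$. Then proceed in three steps.

1. Assign to the left child the compressions of mass $\alpha/(MN)$ from $J_j\times K_i$ to $J_j\times K_{ij}$.
2. During the gap, turn the rectangles $\operatorname{conv}(J_j\cup J')\times K_{ij}$. This carries $J_j\times K_{ij}$ to $J'\times K_{ij}$.
3. Assign to the right child the expansions of mass $\alpha/N$ from $J'\times K_i'$ to $J'\times K_i$.

For an expansion, perform the reversed steps in the reverse order.

The initial and final densities match at every junction. The new tasks have height $m_nh_n=h_{n+1}$ and size at most $\delta_{n+1}$, so the recursion continues. The speed is at most $2$ in gaps of level $n\ge2$, so $b$ is bounded. For a gap $I$ of level $n$,
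$$|E_I|\le1/m_n. \tag{9}$$

**Nonuniqueness for $p\notin P$.** Define $\bar w$ at the ends of each interval as the sum of the initial, respectively final, densities of its tasks. In the gaps, define it by transport. Put $\bar w_z=\mathbf 1_Q$ for $z\le0$ and $\bar w_z=2\cdot\mathbf 1_{Q'}$ for $z\ge\ell$.

To check (5), fix $\phi\in C_c^\infty(\mathbb R^2)$, and let $z$ lie in a gap or equal $\ell$. For large $n$, the interval $[0,z]$ consists of finitely many gaps or parts of gaps, where (5) holds, and at most $2^{n-1}$ intervals of level $n$.

Across an interval of level $n$, the pairing $\langle\bar w,\phi\rangle$ changes by at most $\delta_n\|\nabla\phi\|_\infty$. The integral of $\bar w\,b\cdot\nabla\phi$ over it is at most $\ell_n\|b\|_\infty\|\nabla\phi\|_\infty$ in absolute value. Therefore
$$\Big|\langle\bar w_z-\bar w_0,\phi\rangle-\int_0^z\langle\bar w_s,b\cdot\nabla\phi\rangle\,ds\Big|\le C\,2^n\ell_n\longrightarrow0 .$$
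So $\bar w$ solves (5).

In a gap of level $n$, the density $\bar w_z$ has mass $1$ and takes only the values $0$ and $h_{n+1}$. Hence
$$\int_0^\ell\|\bar w_z\|_p^p\,dz=\sum_n2^{n-1}\delta_nh_{n+1}^{p-1}=\sum_n2^{n-1}h_n^{p-1}m_n^{p-p_n}.$$
If $p\notin P$, then $p<\infty$ and the terms are eventually at most $2^{n-1}h_n^{p-1-n}$. So the series converges.

The solution (8) then satisfies $\|\rho_2\|_p=2^{1/q}\|\rho_0\|_p>\|\rho_0\|_p$. It therefore differs from $W_t\rho_0$, and $p\notin P_+$.

**Uniqueness for $p\in P$.** Let $u\in N_\pm$ and $w=e^{\pm z}u$. By (6), (9) and Hölder's inequality,
$$\sum_I\|D_I\|_1\le2\|w\|_{L^p((0,\ell)\times Q)}\Big(\sum_n2^{n-1}\delta_n^{1-q}m_n^{-1}\Big)^{1/q}.$$
The last series clearly converges if $p=\infty$. If $p<\infty$, it converges because, for large $n$,
$$\delta_n^{1-q}m_n^{-1}=m_n^{-(p-p_n)/(p-1)}\le2^{-n^2/(p-1)}.$$

Let $z$ be an endpoint of a gap, or $z=\ell$. Each function $s\mapsto\langle w_s,\phi\rangle$ is absolutely continuous, and the gaps have full measure. Thus
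$$w_z=w_0+\sum_{I\subset(0,z)}D_I$$
in distributions. The series converges absolutely in $L^1$, so the identity holds almost everywhere, simultaneously for these countably many $z$.

By (9), $\sum_I|E_I|<\infty$. Almost every $x$ therefore lies in only finitely many $E_I$, and at such a point only finitely many $D_I$ are nonzero. Telescoping gives
$$|w_z|-|w_0|=\sum_{I\subset(0,z)}\big(|w_{I^+}|-|w_{I^-}|\big)\quad\text{a.e.}$$
Each summand has integral zero and is bounded in absolute value by $|D_I|$. Hence $\|w_z\|_1=\|w_0\|_1$.

Taking $z=\ell$ and using (7), we get $w_0=0$. Then $w$ vanishes in every gap and on $[\ell,2\pi]$, so $u=0$.

We have shown that $P_+=P$ and $P\subset P_-$. Both sets are nonempty, so they are equal by the necessity part. ∎

## References

- [AM] R. Abraham, J. E. Marsden, *Foundations of Mechanics*, 2nd ed., 1978.
- [A] L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, *Invent. Math.* 158 (2004).
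- [AB] L. Ambrosio, P. Bernard, Uniqueness of signed measures solving the continuity equation for Osgood vector fields, arXiv:0807.1592.
- [ABRV] L. Ambrosio, S. Bianchini, F. Renzi, F. Vitillaro, Non-branching properties of Regular Lagrangian Flows and well posedness of the continuity equation in the class of nonnegative solutions, arXiv:2610.17129.
- [ARV] L. Ambrosio, F. Renzi, F. Vitillaro, The superposition principle for local 1-dimensional currents, arXiv:2503.18157.
- [BC] F. Bouchut, G. Crippa, Uniqueness, renormalization, and smooth approximations for linear transport equations, *SIAM J. Math. Anal.* 38 (2006).
- [BCK] E. Bruè, M. Colombo, A. Kumar, Sharp nonuniqueness in the transport equation with Sobolev velocity field, arXiv:2405.01670.
- [CC] L. Caravenna, G. Crippa, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation, arXiv:1812.06817.
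- [CL] A. Cheskidov, X. Luo, Nonuniqueness of weak solutions for the transport equation at critical space regularity, *Ann. PDE* 7 (2021).
- [CS] R. Colombo, M. Sorella, On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields, arXiv:2612.02149.
- [D] N. Depauw, Non unicité des solutions bornées pour un champ de vecteurs BV en dehors d'un hyperplan, *C. R. Math. Acad. Sci. Paris* 337 (2003).
- [DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).
- [EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
- [F] B. Fuglede, Extremal length and functional completion, *Acta Math.* 98 (1957).
- [GKPZ] N. A. Gusev, M. V. Korobkov, E. Yu. Panov, K. Yu. Zamana, On flows generated by square-integrable vector fields, arXiv:2609.03831.
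- [H] L. Huysmans, The sharp well-posedness threshold for transport and applications to fluid equations, arXiv:2612.05928.
- [K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
- [MS] S. Modena, L. Székelyhidi Jr., Non-renormalized solutions to the continuity equation, arXiv:1806.09145.
- [P1] E. Yu. Panov, On one criterion of the uniqueness of generalized solutions for linear transport equations with discontinuous coefficients, preprint, 2015.
- [P2] E. Yu. Panov, On evolutionary equations related to skew-symmetric spatial operators, arXiv:2504.16232.
- [S] S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids and the structure of normal one-dimensional currents, *St. Petersburg Math. J.* 5 (1994).
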